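\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof for the extended SBO system]
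{A short proof of well-posedness for the extended Schr\"odinger-Benjamin-Ono system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{well-posedness, gauge transform, Calder\'on commutator,
Schr\"odinger-Benjamin-Ono system}

\begin{abstract}
Dai and Forlano proved that the extended Schr\"odinger-Benjamin-Ono system is
locally well-posed in $H^{s+\frac12}(\R)\times H^s(\R)$ for every $s\ge0$. We
give a simpler proof, which also yields uniqueness in a larger class. Tao's gauge
factor is applied only to the positive-frequency part of the Benjamin-Ono field.
An exact cancellation then turns the Benjamin-Ono nonlinearity into a cubic
Calder\'on commutator, and the linear and bilinear Strichartz estimates suffice.
A separate short argument removes the small mass hypothesis from their global
result in $H^1(\R)\times H^{\frac12}(\R)$.
\end{abstract}

\maketitle
\tableofcontents

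\section{Introduction}

The extended Schr\"odinger-Benjamin-Ono system (eSBO) on the line is
\begin{equation}\label{SBO}
\left\{
\begin{aligned}
&i\dt u+\dx^2u=uv+\beta|u|^2u,\\
&\dt v-\Hil\dx^2v=\dx(|u|^2-\rho v^2),\\
&(u,v)|_{t=0}=(u_0,v_0).
\end{aligned}
\right.
\end{equation}
It couples a complex short wave $u$ to a real long wave $v$. Here
$\beta,\rho\in\R$, and $\Hil$ is the Hilbert transform, with symbol
$-i\operatorname{sgn}\xi$. Regular solutions conserve the mass, momentum and energy
\begin{equation}\label{cons}
\begin{gathered}
\int|u|^2dx,\qquad \operatorname{Im}\int u\,\cj{u_x}\,dx+\frac12\int v^2dx,\\
H(u,v)=\int\Big(|u_x|^2+\frac12\big(|\dx|^{\frac12}v\big)^2-\frac\rho3v^3
+v|u|^2+\frac\beta2|u|^4\Big)dx.
\end{gathered}
\end{equation}
We work in $\HH^s:=H^{s+\frac12}(\R)\times H^s(\R)$, with the sum of the two
norms. The energy space is $\HH^{\frac12}$.

For $\rho=\beta=0$, systems of this type can be solved by contraction in Fourier
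restriction spaces \cite{BOP,Pecher}. For $\rho\ne0$, the system contains the
Benjamin-Ono equation (BO), for which Picard iteration fails \cite{MST}. The
$L^2$ theory of BO grew out of Tao's gauge transform \cite{Tao}. After the work
of Burq-Planchon \cite{BP} for $s>\frac14$, and that of Ionescu-Kenig \cite{IK}
for $s\ge0$, it was simplified by Molinet-Pilod \cite{MP} and by Ifrim-Tataru
\cite{IT}. The sharp result \cite{KLV} uses complete integrability, which is not
known for \eqref{SBO}.

Linares-Mendez-Pilod \cite{LMP} solved \eqref{SBO} in $\HH^s$ for $s>\frac54$ by
an energy method. Dai-Forlano \cite{DF} reached $s\ge0$ by carrying the scheme of
\cite{MP} over to the spaces $U^2$ and $V^2$. That scheme has also been applied
to related systems \cite{Correa,Santana}. The purpose of this article is to give a
simpler proof of \cite[Theorem 1.1]{DF}, in the following slightly stronger form.
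We call a distributional solution of \eqref{SBO} on $[0,T]$ \emph{admissible} if
\[
(u,v)\in C([0,T];\HH^0)\qquad\text{and}\qquad v\in L^4([0,T]\times\R).
\]

\begin{theorem}\label{THM:LWP}
Let $s\ge0$, $\beta,\rho\in\R$ and $R>0$, and let $\mathcal D$ be the set of data
in $\HH^s$ whose $\HH^0$-norm is at most $R$. There is $T=T(s,R)>0$ such that the
following hold.
\begin{enumerate}
\item[(i)] For each $(u_0,v_0)\in\mathcal D$, the system \eqref{SBO} has an
admissible solution $(u,v)\in C([0,T];\HH^s)$. It satisfies
$J^sv\in\wt{L^4_{T,x}}$ and $w:=\dx P_{+,\mathrm{hi}}(e^{-i\rho F})\in Z^s_T$,
where $F$ is the primitive \eqref{F} of $v$ and the two spaces are those of
\eqref{Zs}.
\item[(ii)] On any time interval, two admissible solutions with the same initial
data coincide.
\item[(iii)] The solution map is continuous from $\mathcal D\subset\HH^s$ to
$C([0,T];\HH^s)$.
\end{enumerate}
\end{theorem}

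Uniqueness is asserted in \cite{DF} among solutions with all the properties
in~(i).\footnote{In the statement of \cite[Theorem 1.1]{DF} the exponent in $w$ is
printed with the opposite sign. We follow the definition in
\cite[Section 3.2]{DF}, which is the one used in the proof there.}
Part (ii) assumes nothing about $w$. In particular, uniqueness is unconditional
for $s\ge\frac14$.

Global well-posedness in the energy space was deduced in \cite[Theorem 1.2]{DF}
for small $\|u_0\|_{L^2}$, and the case of large mass was left open. One more
identity, which plays no part in the proof of Theorem~\ref{THM:LWP}, settles it.

\begin{theorem}\label{THM:GWP}
For all $\beta,\rho\in\R$, the system \eqref{SBO} is globally well-posed in
$H^1(\R)\times H^{\frac12}(\R)$.
\end{theorem}

Let us describe the simplification. Put $E=e^{-i\rho F}$, and let $v_\pm=P_\pm v$
be the positive and negative frequency parts of $v$. The unknown of \cite{MP,DF}
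is $w=-i\rho P_{+,\mathrm{hi}}(Ev)$. Its equation contains the quadratic term
$\dx P_{+,\mathrm{hi}}(\dx^{-1}w\cdot\dx v_-)$, which needs an endpoint analysis
of modulations. We use $Ev_+$ in place of $Ev$. When $u=0$, it solves
\begin{equation}\label{key}
(\dt+i\dx^2)(Ev_+)=2\rho E\,\dx P_-(|v_+|^2).
\end{equation}
After projection to positive frequencies, the right-hand side is a Calder\'on
commutator, so the derivative can be moved onto $E$. Since $|E_x|=|\rho v|$, this
term obeys the same Lebesgue bounds as $|v|^3$. The BO part can thus be treated
like the cubic Schr\"odinger equation in $L^2$.

Two further choices shorten the rest of the proof. We measure the dyadic pieces of
$v$ in norms that depend only on the modulus, so undoing the gauge costs a single
elementary commutator. We also prove multilinear estimates only for $s=0$. They
amount to one Lipschitz bound, Proposition~\ref{PROP:Lip}, with which we compare a
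solution to zero, to another solution, and to its own low-frequency part. This
gives the a priori bound, uniqueness, and all higher regularity.

As a result, we need no Fourier restriction norms, resonance relations, fractional
Leibniz rules for $E$, or rescaling. The space $U^2$ appears only at the very end,
because the statement $w\in Z^s_T$ mentions it. No result of \cite{DF} and no
well-posedness theorem for BO is used. As in \cite{DF}, the existence of smooth
solutions is taken from \cite{LMP}.

\begin{remark}
The closest earlier argument is that of Ifrim-Tataru \cite{IT} for BO. They reach
a cubic equation for each dyadic piece of $v_+$ by a normal form followed by a
paradifferential gauge, and they too use only linear and bilinear Strichartz
estimates. One may view \eqref{key} as a closed form of that reduction which needs
no frequency localization. The use of the bilinear Strichartz estimate to gain half
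a derivative in the coupling terms comes from \cite{DF}. Estimating differences
through the $L^\infty$ distance of the primitives follows \cite{MP}. The treatment
of higher regularity is a variant of the frequency envelopes of \cite{Tao}. The
identity behind Theorem~\ref{THM:GWP} is the interaction Morawetz identity of
\cite{PV,CGT}. Forthcoming local and global results for \eqref{SBO} are announced
in \cite{Santana}; we have not seen them.
\end{remark}

Section~\ref{SEC:prelim} contains notation and two commutator estimates.
Section~\ref{SEC:gauge} introduces the function spaces and the gauge transform,
and Section~\ref{SEC:multi} estimates the nonlinear terms. Both theorems are
proved in Section~\ref{SEC:WP}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notation}

Space-time norms such as $L^p_TL^q_x$ and $L^p_{T,x}$ are taken over
$[0,T]\times\R$, with $0<T\le1$. Constants may depend on $\beta$ and $\rho$. Other
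dependence is shown by writing $\les_B$ or $C(B)$. We set $J^s=(1-\dx^2)^{s/2}$.

The letters $K,M,N$ denote elements of $\{1,2,4,\dots\}$. Fix a smooth even
$\eta:\R\to[0,1]$ with $\eta=1$ on $[-1,1]$ and $\eta=0$ outside $[-2,2]$. Let
$P_{\le K}$ have symbol $\eta(\xi/K)$, and let $P_{\le\lambda}=0$ for $\lambda<1$.
Put
\[
P_N=P_{\le N}-P_{\le N/2},\qquad P_{>\lambda}=1-P_{\le\lambda},\qquad
\Pi=P_{+,\mathrm{hi}}=P_+P_{>1},
\]
where $P_\pm$ has symbol $\mathbf 1_{\pm\xi>0}$. We abbreviate $f_N=P_Nf$,
$f_{\le K}=P_{\le K}f$, $f_\pm=P_\pm f$, and so on. Except for $P_\pm$, these
operators have smooth symbols and act on all tempered distributions. The
\emph{spectrum} of a function is the support of its spatial Fourier transform.

We write $(\eps_N)$ for a sequence with $\sum_N\eps_N^2\le1$, which may depend on
the functions involved. Plancherel's theorem gives
\begin{equation}\label{hardy}
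N^{\frac12}\|f_{>N/16}\|_{L^2_{T,x}}\les\eps_N\|f\|_{L^2_TH^{1/2}_x},\qquad
N\|A_{>N/16}\|_{L^2_{T,x}}\les\eps_N\|A_x\|_{L^2_{T,x}},
\end{equation}
the second bound being for $N\ge16$. We also use Bernstein's inequality in the form
\begin{equation}\label{bern}
\|A_{>K}\|_{L^\infty}\les K^{-\frac12}\|\dx A_{>K}\|_{L^2}.
\end{equation}

\subsection{The primitive}

For an admissible solution, define
\begin{equation}\label{F}
F(t,x)=\int_0^xv_0(x')\,dx'+\int_0^t\big(\Hil v_x-\rho v^2+|u|^2\big)(t',x)\,dt'.
\end{equation}
The second term belongs to $C^1([0,T];H^{-1})$, and by \eqref{SBO} its
$x$-derivative is $v(t)-v_0$. Hence it belongs to $C([0,T];H^1)$. Thus $F$ is real
and continuous, and
\begin{equation}\label{Feq}
F_x=v,\qquad F_t=\Hil v_x-\rho v^2+|u|^2 .
\end{equation}
These equations determine $F$ up to a constant, which only multiplies $w$ by a
number of modulus one. We set $E=e^{-i\rho F}$, so that $|E|=1$ and
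$E_x=-i\rho Ev$.

\subsection{Commutator estimates}

For rough $g$, the product $A\,\dx g$ means $\dx(Ag)-A_xg$. The first estimate
below is a form of Calder\'on's commutator theorem \cite{Cal} that is familiar in
the study of BO \cite{Molinet,MP}. We include the usual proof.

\begin{lemma}\label{LEM:comm}
Let $1<p,q<\infty$, $A\in L^\infty$, $A_x\in L^p$ and $g\in L^q$. Then
\begin{align}
\|\Pi(A\,\dx P_-g)\|_{L^r}&\les\|A_x\|_{L^p}\|g\|_{L^q}
&&\text{if }\ \tfrac1r=\tfrac1p+\tfrac1q<1,\label{cald}\\
\|[P_NP_+,A]g\|_{L^q}&\les N^{\frac1p-1}\|A_x\|_{L^p}\|g\|_{L^q}
&&\text{if }\ N\ge4.\label{comm}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{cald}, by duality and density it suffices to bound
$I=\int A\,g_x\cj h\,dx$ for Schwartz functions $g$ and $h$ with compact spectra in
$(-\infty,0)$ and $(0,\infty)$ respectively. For $\lambda\in2^{\mathbb Z}$, let
$Q_\lambda$ have symbol $\eta(\xi/\lambda)$ and let
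$\Delta_\lambda=Q_\lambda-Q_{\lambda/2}$. The frequencies of $g_x$ and $\cj h$ have
the same sign, so neither is larger in size than their sum. Therefore
$I=\sum_\lambda\int\Delta_\lambda A\cdot Q_{2\lambda}g_x\cdot\cj{Q_{2\lambda}h}\,dx$,
and
\[
|I|\le\Big\|\Big(\sum_\lambda|\lambda\Delta_\lambda A|^2\Big)^{\frac12}\Big\|_{L^p}
\Big\|\Big(\sum_\lambda|\lambda^{-1}Q_{2\lambda}g_x|^2\Big)^{\frac12}\Big\|_{L^q}
\Big\|\sup_\lambda|Q_{2\lambda}h|\Big\|_{L^{r'}} .
\]
The first two factors involve square functions of $A_x$ and $g$, formed with
Schwartz kernels of mean zero. The Littlewood-Paley and maximal inequalities give
$|I|\les\|A_x\|_{L^p}\|g\|_{L^q}\|h\|_{L^{r'}}$.

For \eqref{comm}, the commutator has kernel $Nk(N(x-x'))(A(x')-A(x))$ for a fixed
Schwartz function $k$. Use $|A(x')-A(x)|\le|x-x'|^{1-\frac1p}\|A_x\|_{L^p}$ and
Young's inequality.
\end{proof}

\section{The gauge transform and properties of solutions}\label{SEC:gauge}

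\subsection{Function spaces}

Let
\[
S=L^\infty_TL^2_x\cap L^4_{T,x},\qquad \NN=L^{4/3}_TL^1_x+L^{4/3}_TL^2_x .
\]
For $f\in C([0,T];L^2)$ and for bounded $A$, define
\begin{gather*}
\|f\|_X=\|f(0)\|_{L^2}+\|(\dt-i\dx^2)f\|_\NN,\qquad
\|f\|_*=\|f\|_X+\|f\|_{L^\infty_TH^{1/2}_x},\\
\|A\|_\EE=\|A\|_{L^\infty_{T,x}}+\|A_x\|_S .
\end{gather*}
The next norm records the bilinear smoothing expected of a wave of frequency $N$:
\[
\|g\|_{Y_N}=\|g\|_S+N^{\frac12}\sup_{\|f\|_X\le1}\|f_{\le N/8}\,g\|_{L^2_{T,x}} .
\]
The norms of $S$, $\NN$ and $Y_N$ depend only on $|g|$, and are monotone in $|g|$.
All the norms above are translation invariant in $x$. Hence $P_{\le K}$ and
$P_N\Pi$ are bounded in each of them, uniformly in $K$ and $N$. The dyadic versions
are
\[
\|f\|_{X^{1/2}}^2=\sum_NN\|f_N\|_X^2,\qquad
\|g\|_Y^2=\sum_N\|g_N\|_{Y_N}^2,\qquad
\|h\|_{\NN^\sigma}^2=\sum_NN^{2\sigma}\|h_N\|_\NN^2 .
\]
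Since $L^r\subset L^1+L^2$ for $1<r\le2$, the Littlewood-Paley and Minkowski
inequalities give
\begin{equation}\label{LP}
\|g\|_S\les\|g\|_Y,\qquad \|h\|_{\NN^0}\les\|h\|_{L^{4/3}_TL^r_x}\quad(1<r\le2).
\end{equation}

\begin{lemma}\label{LEM:lin}
We have $\|f\|_*\les\|f\|_{X^{1/2}}$ and, for every $N$,
\begin{align}
\|f\|_S+\|f\|_{L^4_TL^\infty_x}&\les\|f\|_X,\label{str}\\
\|g_N\|_{Y_N}&\les\|g_N\|_X,\label{bil}\\
\|g\|_{Y_N}&\les\|g\|_S+N^{\frac12}\|g\|_{L^4_TL^2_x},\label{crude}\\
\|fg\|_\NN&\les T^{\frac14}N^{-\frac12}\|f\|_*\|g\|_{Y_N}.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{str} is the Strichartz estimate on $\R$, for the admissible pairs
$(\infty,2)$, $(8,4)$ and $(4,\infty)$; see \cite[Section 2.3]{Taobook}. It implies
\eqref{crude} and $\|f\|_*\les\|f\|_{X^{1/2}}$, and also \eqref{bil} for $N<8$.

The bilinear Strichartz estimate \cite{Bourgain,OT} states that
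\[
\|e^{it\dx^2}\phi\cdot e^{it\dx^2}\psi\|_{L^2(\R^2)}
\les d^{-\frac12}\|\phi\|_{L^2}\|\psi\|_{L^2}
\]
if the spectra of $\phi$ and $\psi$ are at distance at least $d$. The
Christ-Kiselev lemma \cite{CK} states that an integral operator bounded from
$L^p_t$ to $L^q_t$, with Banach space values and $p<q$, remains bounded when its
kernel is restricted to $t'<t$. Combine the case $(p,q)=(\frac43,2)$ with Duhamel's
formula and the dual Strichartz estimate. For a bounded function $a(t,x)$ and a
multiplier $Q$ with bounded, compactly supported symbol, this shows that
\[
\|a\,Qe^{it\dx^2}\phi\|_{L^2_{T,x}}\le C\|\phi\|_{L^2}\ \text{ for all }\phi
\qquad\Longrightarrow\qquad \|a\,Qf\|_{L^2_{T,x}}\les C\|f\|_X .
\]
Apply this first with $Q=P_{\le N/8}$ and $a$ a free wave with spectrum in
$\{N/2\le|\xi|\le2N\}$. Apply it again with $a=f_{\le N/8}$ and $Q$ the sharp cutoff
to that set. The result is \eqref{bil}.

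For \eqref{prod}, estimate $f_{\le N/8}\,g$ in $L^2_{T,x}$ by the definition of
$Y_N$. Estimate $f_{>N/8}\,g$ in $L^\infty_TL^1_x$ using
$\|f_{>N/8}\|_{L^2}\les N^{-\frac12}\|f\|_{H^{1/2}}$. Then apply H\"older's
inequality in time.
\end{proof}

We also recall the spaces in Theorem~\ref{THM:LWP}. A $U^2$-atom is a step function
$\sum_k\mathbf 1_{[t_{k-1},t_k)}\phi_k$ with finitely many steps and
$\sum_k\|\phi_k\|_{L^2}^2=1$. The Banach space $U^2$ consists of the $\ell^1$
combinations of atoms, with the atomic norm. Then
\begin{equation}\label{Zs}
\|g\|_{\wt{L^4_{T,x}}}^2=\sum_N\|g_N\|_{L^4_{T,x}}^2,\qquad
\|w\|_{Z^s}^2=\sum_NN^{2s}\|e^{it\dx^2}w_N\|_{U^2}^2,
\end{equation}
and $Z^s_T$ consists of the restrictions of elements of $Z^s$ to $[0,T)$.

\subsection{Gauge transformation}

Write $L=\dt+i\dx^2$. The gauged variable is
\[
y=\Pi(Ev_+).
\]
For a triple $U=(u,v,E)$, define
\begin{align*}
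\FF(U)&=uv+\beta|u|^2u,\\
\GG(U)&=\Pi\Big[E\,\dx P_-\big(2\rho|v_+|^2-|u|^2\big)+i\rho E|u|^2v_-\Big]
+\dx\Pi\big(E|u|^2\big),\\
\CC_N(U)&=[P_NP_+,E]v_+\qquad(N\ge4).
\end{align*}

\begin{lemma}\label{LEM:gauge}
Every admissible solution satisfies
\begin{equation}\label{sys}
(\dt-i\dx^2)u=-i\FF(U),\qquad Ly=\GG(U),\qquad E\,P_Nv_+=y_N-\CC_N(U)\quad(N\ge4),
\end{equation}
as well as
\begin{equation}\label{LE}
LE=2\rho E\,\dx v_--i\rho E|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first and third identities in \eqref{sys} are immediate. For the others,
suppose first that $F$ is real, that $v=F_x\in C^1_tH^\infty_x$, and that
$F_t=\Hil v_x-\rho v^2+n$ for some $n\in C_tH^\infty_x$. Since $1-i\Hil=2P_-$,
\[
LE=E(2\rho\,\dx v_--i\rho n),\qquad Lv_+=\dx P_+(n-\rho v^2).
\]
The product rule $L(Ev_+)=v_+LE+ELv_++2iE_x\dx v_+$ gives
\[
L(Ev_+)=\rho E\big[2v_+\dx v_-+2v\,\dx v_+-\dx P_+(v^2)\big]
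+E\big[\dx P_+n-i\rho nv_+\big].
\]
As $v_-=\cj{v_+}$, we have
\[
2v_+\dx v_-+2v\,\dx v_+=\dx\big(v_+^2+2|v_+|^2\big),\qquad
P_+(v^2)=v_+^2+2P_+(|v_+|^2).
\]
So the first bracket equals $2\dx P_-(|v_+|^2)$. In the second, use
$E\,\dx P_+n=\dx(En)+i\rho Evn-E\,\dx P_-n$. We obtain
\[
L(Ev_+)=E\,\dx P_-\big(2\rho|v_+|^2-n\big)+i\rho Env_-+\dx(En).
\]

For an admissible solution, \eqref{Feq} shows that this computation applies to
$F_{\le K}$, with $n=P_{\le K}(|u|^2-\rho v^2)+\rho(v_{\le K})^2$. As $K\to\infty$,
we have $F_{\le K}\to F$ uniformly by \eqref{bern}, $P_\pm v_{\le K}\to v_\pm$ in
$L^4_{T,x}$, and $n\to|u|^2$ in $L^2_{T,x}$. Once each product $E\,\dx g$ is written
as $\dx(Eg)+i\rho Evg$, every term converges as a distribution, tempered in $x$.
This gives \eqref{LE} and, after applying $\Pi$, the equation for $y$.
\end{proof}

Since $v_N=2\operatorname{Re}P_Nv_+$ and $|E|=1$, it follows from \eqref{sys} and
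\eqref{bil}, applied to $\cj{y_N}$, that
\begin{equation}\label{recover}
\|v_N\|_{Y_N}\les\|y_N(0)\|_{L^2}+\|P_N\GG(U)\|_\NN+\|\CC_N(U)\|_{Y_N}
\qquad(N\ge4).
\end{equation}

\section{Multilinear estimates}\label{SEC:multi}

\subsection{The BO-part}

\begin{lemma}\label{LEM:BO}
We have
\begin{align}
\|\Pi(A\,\dx P_-(fg))\|_{\NN^0}&\les T^{\frac1{12}}\|A\|_\EE\|f\|_S\|g\|_S,
\label{BO1}\\
\|\Pi(Afgh)\|_{\NN^0}&\les T^{\frac1{12}}\|A\|_\EE\|f\|_S\|g\|_S\|h\|_S,
\label{BO2}\\
\|[P_NP_+,A]g\|_{Y_N}&\les N^{-\frac14}\|A\|_\EE\|g\|_S\qquad(N\ge4),\label{BO3}
\end{align}
and
\begin{multline}\label{BO4}
\|P_N\dx\Pi(Af\cj g)\|_\NN\les T^{\frac14}\|A\|_\EE\Big(\eps_N\|f\|_*\|g\|_*\\
+\sum_{M>N/16}\frac NM\,M^{\frac12}\big(\|f_M\|_X\|g\|_*+\|f\|_*\|g_M\|_X\big)\Big).
\end{multline}
\end{lemma}

\begin{proof}
By interpolation, $S\subset L^6_TL^3_x$. Hence \eqref{cald} gives
\[
\|\Pi(A\,\dx P_-(fg))\|_{L^{3/2}_TL^{6/5}_x}
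\les\|A_x\|_{L^6_TL^3_x}\|fg\|_{L^2_{T,x}}\les\|A\|_\EE\|f\|_S\|g\|_S .
\]
Now \eqref{BO1} follows from \eqref{LP} and H\"older's inequality in time. The same
exponents, with $Ah$ in place of $A_x$, give \eqref{BO2}.

By \eqref{comm} with $p=2$, the $S$-norm of the commutator is
$\les N^{-\frac12}\|A_x\|_{L^\infty_TL^2_x}\|g\|_S$. By \eqref{comm} with $p=4$, its
$L^4_TL^2_x$-norm is $\les N^{-\frac34}\|A_x\|_{L^4_{T,x}}\|g\|_{L^\infty_TL^2_x}$.
Thus \eqref{crude} yields \eqref{BO3}.

For \eqref{BO4}, the left-hand side is $\les N\|P_N(Af\cj g)\|_\NN$. With
$\lambda=N/16$, the operator $P_N$ annihilates
$A_{\le\lambda}f_{\le\lambda}\cj{g_{\le\lambda}}$. Therefore
\[
P_N(Af\cj g)=P_N\big(A_{>\lambda}f_{\le\lambda}\cj{g_{\le\lambda}}\big)
+\sum_{M>\lambda}P_N\big(Af_M\cj g+Af_{\le\lambda}\cj{g_M}\big).
\]
The first term vanishes for $N<16$. Otherwise we estimate it in $L^2_TL^1_x$, using
\eqref{hardy} and $H^{\frac12}\subset L^4$. In the sum, we take $A$ in
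$L^\infty_{T,x}$ and apply \eqref{prod} and \eqref{bil} at frequency $M$.
\end{proof}

\subsection{The Schr\"odinger-part}

\begin{lemma}\label{LEM:S}
We have
\begin{align}
N^{\frac12}\|P_N(fg)\|_\NN&\les T^{\frac14}\|f\|_*
\Big(\eps_N\|g\|_S+\sum_{N/4\le M\le4N}\|g_M\|_{Y_M}\Big),\label{S1}\\
\|f\cj gh\|_{\NN^{1/2}}&\les T^{\frac14}\|f\|_*\|g\|_*\|h\|_* .\label{S2}
\end{align}
\end{lemma}

\begin{proof}
Again let $\lambda=N/16$. Then
\[
P_N(fg)=P_N(f_{>\lambda}\,g)+\sum_{N/4\le M\le4N}P_N(f_{\le\lambda}\,g_M).
\]
Estimate the first term in $L^2_TL^1_x$ by \eqref{hardy}, and the others by
\eqref{prod}. This proves \eqref{S1}. Similarly,
\[
P_N(f\cj gh)=P_N\big(f_{>\lambda}\cj gh+f_{\le\lambda}\cj{g_{>\lambda}}h
+f_{\le\lambda}\cj{g_{\le\lambda}}h_{>\lambda}\big).
\]
Estimate each term in $L^2_TL^1_x$, using \eqref{hardy} for the high-frequency
factor and $L^\infty_TL^4_x$ for the other two. This proves \eqref{S2}.
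\end{proof}

We collect these estimates in one statement. For any triple $U=(u,v,E)$, whose
entries need not solve an equation or be related to each other, set
\[
\|U\|=\|u\|_{X^{1/2}}+\|v\|_Y+\|E\|_\EE .
\]

\begin{proposition}\label{PROP:Lip}
If $\|U\|,\|U'\|\le B$, then
\begin{gather*}
\|\FF(U)-\FF(U')\|_{\NN^{1/2}}+\|\GG(U)-\GG(U')\|_{\NN^0}
\les_BT^{\frac1{12}}\|U-U'\|,\\
\|\CC_N(U)-\CC_N(U')\|_{Y_N}\les_BN^{-\frac14}\|U-U'\|.
\end{gather*}
\end{proposition}

\begin{proof}
The kernel $\frac NM\mathbf 1_{M>N/16}$ is bounded on $\ell^2$, so \eqref{BO4} and
\eqref{S1} can be square-summed in $N$. Also $\|u\|_S+\|u\|_*+\|v_\pm\|_S\les\|U\|$.
By Lemmas~\ref{LEM:BO} and~\ref{LEM:S}, each of the three maps is therefore a sum of
bounded real-multilinear expressions in $U$, with the stated small factor.
\end{proof}

\section{Well-posedness}\label{SEC:WP}

\subsection{Local well-posedness}

Regular solutions are supplied by the following special case of
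\cite[Theorem 1.1]{LMP}.

\begin{proposition}\label{PROP:smooth}
For data in $\HH^3$, the system \eqref{SBO} has a solution in $C([0,T];\HH^3)$,
where $T>0$ is a non-increasing function of the $\HH^3$-norm of the data.
\end{proposition}

We prove Theorem~\ref{THM:LWP} in five steps. For an admissible solution, write
$U=(u,v,e^{-i\rho F})$ and
\[
B_T=\|u\|_{L^\infty_TH^{1/2}_x}+\|v\|_{L^\infty_TL^2_x}+\|v\|_{L^4_{T,x}} .
\]

\step{Step 1: Regularity of admissible solutions.}
We claim that, if $T$ is small depending on $B$,
\begin{equation}\label{upgrade}
B_T\le B\qquad\Longrightarrow\qquad\|U\|\les_B1 .
\end{equation}
Clearly $\|E\|_\EE\les_B1$. Since $\|\FF(U)\|_{L^\infty_TL^1_x}\les_B1$, also
$\|u\|_*\les_B1$. Together with \eqref{crude}, this shows that
\[
a_N:=N^{\frac12}\|u_N\|_X+\|v_N\|_{Y_N}\les_BN^{\frac12}.
\]
Insert Lemmas~\ref{LEM:BO} and~\ref{LEM:S} into \eqref{recover} and the equation for
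$u$. Apart from the sums over $M$ in \eqref{BO4} and \eqref{S1}, every term is
controlled by $\|E\|_\EE$, $\|u\|_*$ and $\|v\|_S$. Hence
\[
a_N\le C(B)\Big(\eps_N+T^{\frac14}\sum_{M>N/16}\frac NM\,a_M\Big).
\]
Let $\omega_N=(1+\delta N)^{-\frac34}$ with $\delta>0$. Then
$(\omega_Na_N)\in\ell^2$, and $\omega_N\les(M/N)^{\frac34}\omega_M$ for $M>N/16$.
Young's inequality gives
\[
\|\omega a\|_{\ell^2}\le C(B)\big(1+T^{\frac14}\|\omega a\|_{\ell^2}\big)
\]
uniformly in $\delta$. Absorbing the last term and letting $\delta\to0$ proves
\eqref{upgrade}.

\step{Step 2: Difference and a priori estimates.}
Consider two admissible solutions with $B_T,B'_T\le B$, where primes refer to the
second one and $T$ is small depending on $B$. Set
\[
V=v-v',\quad G=E-E',\quad\Phi=F-F',\quad D=\|U-U'\|,\quad
d=\|(u_0-u_0',v_0-v_0')\|_{\HH^0}.
\]
By Step 1, $D\les_B1$. By \eqref{Feq}, $\|\Phi_t\|_{L^\infty_TH^{-1}_x}\les_BD$.
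Choose $K\ge4$ with $K\le T^{-\frac13}<2K$.

For $N\le K$ we have $TN^2\le1$. Thus \eqref{crude}, Bernstein's inequality and
$V_t=\dx\Phi_t$ give
\[
\|V_N\|_{Y_N}\les\|V_N\|_{L^\infty_TL^2_x}\le\|V_N(0)\|_{L^2}+C(B)TN^2D .
\]
For $N>K$, we use \eqref{sys} in the form
\[
E\,P_NV_+=(y-y')_N-\big(\CC_N(U)-\CC_N(U')\big)-G\,P_Nv'_+ .
\]
Here $\|(y-y')(0)\|_{L^2}\le d+\|G\|_{L^\infty_{T,x}}\|v_0'\|_{L^2}$ and
$L(y-y')=\GG(U)-\GG(U')$. Apply \eqref{bil} and Proposition~\ref{PROP:Lip}, and sum
in $N$, noting that $TK^2+K^{-\frac14}\les T^{\frac1{12}}$. The same proposition
controls $u-u'$. We obtain
\begin{equation}\label{basic}
\|u-u'\|_{X^{1/2}}+\|V\|_Y\les d+\|G\|_{L^\infty_{T,x}}\|v'\|_Y
+C(B)T^{\frac1{12}}D,
\end{equation}
with an implicit constant independent of $B$.

It remains to estimate $G$. We have
$\|G_x\|_S\les\|V\|_S+B\|G\|_{L^\infty_{T,x}}$ and $|G|\le|\rho\Phi|$. Integrating
$\dt\Phi_{\le K}$ in time, and applying \eqref{bern} to $\Phi_{>K}$, we find
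\[
\|\Phi\|_{L^\infty_{T,x}}\les_B\|\Phi(0)\|_{L^\infty}
+\big(TK^{\frac32}+K^{-\frac12}\big)D\les\|\Phi(0)\|_{L^\infty}+T^{\frac16}D .
\]
For $T$ small depending on $B$, all multiples of $D$ can be absorbed, and
\begin{equation}\label{diff}
\|U-U'\|\les_Bd+\sup_x\Big|\int_0^x(v_0-v_0')\,dx'\Big| .
\end{equation}

Now take $(u',v')=0$ in \eqref{basic}. If the data have $\HH^0$-norm at most $R$, we
see that $B_T\le B$ implies $B_T\le C_0R+C(B)T^{\frac1{12}}$, with $C_0\ge1$
independent of $B$. The function $T\mapsto B_T$ is continuous, and its limit at $0$
is at most $R$. A continuity argument with $B=C_0R+1$ therefore gives $T_0(R)>0$
such that every admissible solution with such data satisfies
\begin{equation}\label{apriori}
B_T+\|U\|\les_R1\qquad\text{for }T\le T_0(R).
\end{equation}

\step{Step 3: Frequency tails and higher regularity.}
From now on, constants may depend on $R$ and $s$. For a solution as in
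\eqref{apriori}, put
\[
\tau(K)=\|U-U_{\le K}\|,\qquad\tau_0(K)=\|P_{>K}(u_0,v_0)\|_{\HH^0},
\]
where $P_{\le K}$ acts on all three entries of $U$. The maps $\FF$ and $\GG$ have
degree at most four, so their values at $U_{\le K}$ have spectrum in $[-8K,8K]$. For
$N\ge16K$ we thus have
\[
P_N\FF(U_{\le K})=P_N\GG(U_{\le K})=0,\qquad\text{and likewise}\qquad
\CC_N(U_{\le K})=0 .
\]
Use Proposition~\ref{PROP:Lip} with $U'=U_{\le K}$ in \eqref{recover} and in the
equation for $u$, and sum over $N\ge16K$. This gives
\[
\|u_{>16K}\|_{X^{1/2}}+\|v_{>16K}\|_Y\les\tau_0(K)+\|P_{>4K}y(0)\|_{L^2}
+\big(T^{\frac1{12}}+K^{-\frac14}\big)\tau(K).
\]
For $y(0)$ and $E$, we use the identity
$P_{>4K}(Ef)=P_{>4K}(Ef_{>K}+E_{>K}f_{\le K})$ together with \eqref{bern}. Taking
$f=v_+$ at $t=0$, and then $f=v$ with $16K$ in place of $K$, we get
\begin{gather*}
\|P_{>4K}y(0)\|_{L^2}\les\tau_0(K)+K^{-\frac12}\tau(K),\\
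\|E_{>64K}\|_\EE\les\|P_{>64K}(Ev)\|_S\les\|v_{>16K}\|_S+K^{-\frac12}\tau(K).
\end{gather*}
Altogether,
\[
\tau(64K)\le C(R)\Big(\tau_0(K)+\big(T^{\frac1{12}}+K^{-\frac14}\big)\tau(K)\Big).
\]
Let $k=s+4$. Choose $T(s,R)\le T_0(R)$ and $K_0$ so that the coefficient of
$\tau(K)$ is at most $64^{-k}$ whenever $T\le T(s,R)$ and $K\ge K_0$. Since
$\tau\les1$, iteration yields
\begin{equation}\label{tail}
\tau(K)\les K^{-k}+\sum_{M\le K}\Big(\frac MK\Big)^k\tau_0(M).
\end{equation}

For $0<\sigma<k$ we have
$\|M^\sigma\tau_0(M)\|_{\ell^2}\les_\sigma\|(u_0,v_0)\|_{\HH^\sigma}$. Hence
\begin{equation}\label{tailsum}
\|K^\sigma\tau(K)\|_{\ell^2}\les_\sigma1+\|(u_0,v_0)\|_{\HH^\sigma}.
\end{equation}
Since $\sum_{N\ge4K}a_N^2\les\tau(K)^2$, it follows, using \eqref{apriori} when
$\sigma=0$, that
\begin{equation}\label{persist}
\sum_NN^{2\sigma}\Big(\|u_N\|_{L^\infty_TH^{1/2}_x}^2+\|v_N\|_S^2\Big)
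\les_\sigma1+\|(u_0,v_0)\|_{\HH^\sigma}^2\qquad(0\le\sigma<k).
\end{equation}
Moreover, this series converges uniformly when the data range over a compact subset
of $\HH^\sigma$. Indeed, the sequences $(M^\sigma\tau_0(M))$ then form a compact
subset of $\ell^2$, or of $c_0$ if $\sigma=0$. By \eqref{tail}, the sequences
$(K^\sigma\tau(K))$ have uniformly small tails in the same space.

\step{Step 4: Existence, uniqueness and continuity.}
Uniqueness follows by applying \eqref{diff} on successive short intervals.

Let $T=T(s,R)$ and $(u_0,v_0)\in\mathcal D$. By Proposition~\ref{PROP:smooth} and
\eqref{persist} with $\sigma=3$, the solution with data $P_{\le K}(u_0,v_0)$ exists
in $\HH^3$ on all of $[0,T]$. For $M>K$, the function $(P_{\le M}-P_{\le K})v_0$ has
a primitive of size $O(K^{-\frac12})$ in $L^\infty$. So \eqref{diff} shows that these
solutions are Cauchy in $C([0,T];\HH^0)$, and that their second components are
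Cauchy in $L^4_{T,x}$. The limit $(u,v)$ is an admissible solution, and it conserves
mass and momentum. By \eqref{persist} with $\sigma=s$, it belongs to
$C([0,T];\HH^s)$ and $J^sv\in\wt{L^4_{T,x}}$.

Next, let $(u^j,v^j)$ be the solutions for a sequence of data in $\mathcal D$ that
converges to $(u_0,v_0)$ in $\HH^s$. They are bounded in $C([0,T];\HH^s)$ and have
uniformly small frequency tails there, by Step~3. Their time derivatives are bounded
in $H^{-2}$. Hence they are equicontinuous with values in $\HH^s$. Any subsequence
therefore has a further subsequence that converges weakly in $\HH^s$, for every $t$,
to an element of $C([0,T];\HH^s)$ whose second component lies in $L^4_{T,x}$. By
Rellich's theorem and the uniform tails, the convergence is strong in
$L^3_{\rm loc}\times L^2_{\rm loc}$ for every $t$. The limit is thus an admissible
solution, so it equals $(u,v)$.

We have shown that $(u^j,v^j)(t)\rightharpoonup(u,v)(t)$ for every $t$. Conservation
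of mass gives $u^j(t)\to u(t)$ in $L^2$, and hence in $H^{s+\frac12}$ by the uniform
tails. Conservation of momentum then gives $\|v^j(t)\|_{L^2}\to\|v(t)\|_{L^2}$. So
$v^j(t)\to v(t)$ in $L^2$, and hence in $H^s$. By equicontinuity the convergence is
uniform in $t$, which proves (iii).

\step{Step 5: The variable $w$.}
It remains to check that $w=\dx\Pi E=-i\rho\,\Pi(Ev)$ belongs to $Z^s_T$. Constants
may now depend on $T$. By \eqref{LE} and the definition of $y$,
\[
Lw=\dx\Pi\big(2\rho E\,\dx v_--i\rho E|u|^2\big),\qquad
\dx(w+i\rho y)=-i\rho\,\Pi\big(E\,\dx v_-+E_xv_-\big).
\]
By \eqref{cald} with $p=q=4$ and H\"older's inequality, $\Pi(E\,\dx v_-)$, $E_xv_-$
and $E|u|^2$ are bounded multilinear expressions in $U$ with values in $L^2_{T,x}$.
Comparing $U$ with $U_{\le K}$ as in Step~3, we see that their pieces at frequency
$16K$ have norm $O(\tau(K))$. Step~3 also gives
$\|\cj{y_{16K}}\|_X\les\tau(K)$. Consequently
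\[
b_N:=\|\cj{y_N}\|_X+N\|w_N+i\rho y_N\|_{L^2_{T,x}}+N^{-1}\|Lw_N\|_{L^2_{T,x}}
\]
satisfies $(N^sb_N)\in\ell^2$. This follows from \eqref{tailsum} if $s>0$, and from
the multilinear bounds themselves if $s=0$.

Set $f=e^{it\dx^2}w_N$ and $g=-i\rho\,e^{it\dx^2}y_N$ on $[0,T)$, and extend both by
zero. It suffices to prove $\|f\|_{U^2}\les b_N$. Divide $[0,T)$ into $2^j$ equal
half-open intervals, and let $\Av_j$ replace a function by its time average on each.
With $2^\ell=N^2$, write
\[
f=\Av_\ell g+\Av_\ell(f-g)+\sum_{j\ge\ell}(\Av_{j+1}-\Av_j)f .
\]
A step function $h$ on the $j$th partition is a multiple of an atom, so
$\|h\|_{U^2}\les2^{j/2}\|h\|_{L^2_{T,x}}$. By this and Poincar\'e's inequality, the
last two terms have $U^2$-norm
\[
\les N\|f-g\|_{L^2_{T,x}}+\sum_{j\ge\ell}2^{-j/2}\|Lw_N\|_{L^2_{T,x}}\les b_N .
\]
For the first term we use the embedding $V^{4/3}_{\rm rc}\subset U^2$ from
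\cite[Section 2]{HHK}. It says that a compactly supported, right-continuous
$h:\R\to L^2$ satisfies
\[
\|h\|_{U^2}\les\|h\|_{V^{4/3}}:=\sup_{t_0<\dots<t_m}
\Big(\sum_i\|h(t_i)-h(t_{i-1})\|_{L^2}^{4/3}\Big)^{3/4}.
\]
The dual Strichartz estimate, applied on each interval of a partition, gives
$\|g\|_{V^{4/3}}\les\|\cj{y_N}\|_X$. Let $[t_i,t_{i+1})$ be the intervals of the
$\ell$th partition. Then $\Av_\ell g$ is the average over $\theta\in[0,2^{-\ell}T)$
of the step functions equal to $g(t_i+\theta)$ on $[t_i,t_{i+1})$. Hence
$\|\Av_\ell g\|_{V^{4/3}}\le\|g\|_{V^{4/3}}\les b_N$, and Theorem~\ref{THM:LWP} is
proved. \qed

\subsection{Global well-posedness}

In \cite{DF}, the norm $\|v\|_{L^2}$ is controlled by the momentum, and small mass is
then needed to absorb the cubic term of the energy. The next proposition replaces
small mass by a short time that depends only on the mass.

\begin{proposition}\label{PROP:global}
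For every $m>0$ there is $T_*(m)>0$ with the following property. If
$(u,v)\in C([0,T];\HH^3)$ solves \eqref{SBO}, with $\|u_0\|_{L^2}^2\le m$ and
$T\le T_*(m)$, then its norm in $L^\infty_T\HH^{\frac12}$ is bounded by an increasing
function of $\|(u_0,v_0)\|_{\HH^{1/2}}$ that depends only on $m$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $m$, $\beta$ and $\rho$. Let
\begin{gather*}
n=|u|^2,\qquad p=\operatorname{Im}(\cj uu_x),\qquad a=\int_{-\infty}^xn\,dx',\\
\Lambda^2=\sup_{[0,T]}\Big(\|u_x\|_{L^2}^2
+\tfrac12\big\||\dx|^{\frac12}v\big\|_{L^2}^2\Big).
\end{gather*}
The Schr\"odinger equation gives $a_t=-2p$ and
$p_t=\dx(\frac12n_{xx}-2|u_x|^2)-n\,\dx(v+\beta n)$. Since
$n|u_x|^2-p^2=\frac14n_x^2$, integration by parts yields
\[
\frac d{dt}\int ap\,dx=\|n_x\|_{L^2}^2+\int(n^2+an_x)v\,dx+\frac\beta2\int n^3dx .
\]
We have $0\le a\le\|n\|_{L^1}\le m$, so $|\int ap\,dx|\les\Lambda$. The
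Gagliardo-Nirenberg inequality gives $\|n^2\|_{L^2}\les\|n_x\|_{L^2}$ and
$\int n^3dx\les\|n_x\|_{L^2}^{4/3}$. Integrating in time and using Young's
inequality, we get
\[
\|n_x\|_{L^2_{T,x}}^2\les1+\Lambda+T\|v\|_{L^\infty_TL^2_x}^2 .
\]
On the other hand, $\frac d{dt}\|v\|_{L^2}^2=2\int vn_x\,dx$, so that
$\|v\|_{L^\infty_TL^2_x}\le\|v_0\|_{L^2}+T^{\frac12}\|n_x\|_{L^2_{T,x}}$. For $T$
small depending on $m$, these two bounds imply
\begin{equation}\label{vL2}
\|v\|_{L^\infty_TL^2_x}^2\les1+\|v_0\|_{L^2}^2+T\Lambda .
\end{equation}
Finally, $\|v\|_{L^3}^3\les\|v\|_{L^2}^2\Lambda$ and $\|u\|_{L^4}^4\les\Lambda$, while
$|\int vn\,dx|\le\|v\|_{L^2}^2+\|u\|_{L^4}^4$. Conservation of energy and \eqref{vL2}
therefore give
\[
\Lambda^2\le H(u_0,v_0)+C\big(1+\|v_0\|_{L^2}^2\big)(1+\Lambda)+CT\Lambda^2 .
\]
If $CT\le\frac12$, this bounds $\Lambda$, and then \eqref{vL2} bounds
$\|v\|_{L^\infty_TL^2_x}$.
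\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:GWP}]
Let $(u_0,v_0)\in\HH^{\frac12}$. Mass is conserved, so
Proposition~\ref{PROP:global} can be iterated with a fixed time step. Together with
Theorem~\ref{THM:LWP} for $s=3$, it shows that the solutions with data
$P_{\le K}(u_0,v_0)$ exist for all $t\ge0$. On each bounded interval they are bounded
in $\HH^{\frac12}$, uniformly in $K$. Finitely many applications of
Theorem~\ref{THM:LWP} with $s=\frac12$ now show that they converge on that interval
to the solution with data $(u_0,v_0)$, and that this solution depends continuously
on its data. Negative times follow from the symmetry
$(u,v)(t,x)\mapsto(\cj u,v)(-t,-x)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOP}
D.~Bekiranov, T.~Ogawa, G.~Ponce,
{\it Interaction equations for short and long dispersive waves},
J. Funct. Anal. 158 (1998), 357--388.

\bibitem{Bourgain}
J.~Bourgain,
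{\it Refinements of Strichartz' inequality and applications to 2D-NLS with critical
nonlinearity}, Internat. Math. Res. Notices 1998, no.~5, 253--283.

\bibitem{BP}
N.~Burq, F.~Planchon,
{\it On well-posedness for the Benjamin-Ono equation},
Math. Ann. 340 (2008), 497--542.

\bibitem{Cal}
A.~P.~Calder\'on,
{\it Commutators of singular integral operators},
Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1092--1099.

\bibitem{CK}
M.~Christ, A.~Kiselev,
{\it Maximal functions associated to filtrations},
J. Funct. Anal. 179 (2001), 409--425.

\bibitem{CGT}
J.~Colliander, M.~Grillakis, N.~Tzirakis,
{\it Tensor products and correlation estimates with applications to nonlinear
Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{Correa}
D.~F.~Correa-Casta\~neda,
{\it Well-posedness of the Schr\"odinger--Intermediate Long Wave system},
arXiv:2606.22763.

\bibitem{DF}
P.~Dai, J.~Forlano,
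{\it Local and global well-posedness for the extended Schr\"odinger-Benjamin-Ono
system}, arXiv:2606.19250.

\bibitem{HHK}
M.~Hadac, S.~Herr, H.~Koch,
{\it Well-posedness and scattering for the KP-II equation in a critical space},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941;
erratum, 27 (2010), 971--972.

\bibitem{IT}
M.~Ifrim, D.~Tataru,
{\it Well-posedness and dispersive decay of small data solutions for the
Benjamin-Ono equation}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 52 (2019), 297--335.

\bibitem{IK}
A.~D.~Ionescu, C.~E.~Kenig,
{\it Global well-posedness of the Benjamin-Ono equation in low-regularity spaces},
J. Amer. Math. Soc. 20 (2007), 753--798.

\bibitem{KLV}
R.~Killip, T.~Laurens, M.~Vi\c{s}an,
{\it Sharp well-posedness for the Benjamin-Ono equation},
Invent. Math. 236 (2024), 999--1054.

\bibitem{LMP}
F.~Linares, A.~J.~Mendez, D.~Pilod,
{\it Well-posedness for the extended Schr\"odinger-Benjamin-Ono system},
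Vietnam J. Math. 52 (2024), 1043--1066.

\bibitem{Molinet}
L.~Molinet,
{\it Global well-posedness in $L^2$ for the periodic Benjamin-Ono equation},
Amer. J. Math. 130 (2008), 635--683.

\bibitem{MP}
L.~Molinet, D.~Pilod,
{\it The Cauchy problem for the Benjamin-Ono equation in $L^2$ revisited},
Anal. PDE 5 (2012), 365--395.

\bibitem{MST}
L.~Molinet, J.-C.~Saut, N.~Tzvetkov,
{\it Ill-posedness issues for the Benjamin-Ono and related equations},
SIAM J. Math. Anal. 33 (2001), 982--988.

\bibitem{OT}
T.~Ozawa, Y.~Tsutsumi,
{\it Space-time estimates for null gauge forms and nonlinear Schr\"odinger
equations}, Differential Integral Equations 11 (1998), 201--222.

\bibitem{Pecher}
H.~Pecher,
{\it Rough solutions of a Schr\"odinger-Benjamin-Ono system},
Differential Integral Equations 19 (2006), 517--535.

\bibitem{PV}
F.~Planchon, L.~Vega,
{\it Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 261--290.

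\bibitem{Santana}
F.~Santana,
{\it Global well-posedness for a higher-order Benjamin-Ono-Schr\"odinger system in
the energy space}, arXiv:2606.21578.

\bibitem{Tao}
T.~Tao,
{\it Global well-posedness of the Benjamin-Ono equation in $H^1(\mathbf R)$},
J. Hyperbolic Differ. Equ. 1 (2004), 27--49.

\bibitem{Taobook}
T.~Tao,
{\it Nonlinear dispersive equations. Local and global analysis},
CBMS Reg. Conf. Ser. Math. 106, Amer. Math. Soc., Providence, RI, 2006.

\end{thebibliography}
\end{document}
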